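\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{quest}[thm]{QUESTION}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mD}{{\mathbb D}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SL}{{\bf SL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
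\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title{Topological realization of solenoids and Cantor actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable group of finite virtual cohomological dimension. We show that every action of $G$ on a finite-dimensional compact metric space is the restriction of an action of $G$ by homeomorphisms of a sphere. It follows that every weak solenoid with aspherical base, every weak solenoid of dimension at most three, and each of the wild solenoids constructed by Hurder and Lukina is a minimal set of a $C^0$-foliation of a closed manifold. In each dimension $n \geq 4$ we give a wild solenoid which has no foliated embedding in any $C^0$-foliation. The method has two further applications. First, every compact, finite-dimensional, smooth foliated space with aspherical leaves and no vanishing cycles is a saturated subset of a foliated topological manifold. Second, every essentially free measure-preserving action of $G$ on a non-atomic standard probability space is isomorphic to an action by volume-preserving homeomorphisms of a sphere, whose dimension depends only on $G$.
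\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\cP = \{p_{\ell+1} \colon M_{\ell+1} \to M_{\ell} \mid \ell \geq 0\}$ be a tower of finite coverings of closed connected smooth $n$-manifolds, each of degree at least two. Its inverse limit $\cS_{\cP}$ is called a \emph{weak solenoid} with base $M_0$ \cite{McCord1965,Schori1966}. It fibers over $M_0$ with a Cantor set as fiber, and it can be recovered from the monodromy action of $\pi_1(M_0)$ on the fiber. Weak solenoids are examples of \emph{matchbox manifolds}, the connected compact foliated spaces with totally disconnected transversals. Spaces of tilings form a second large class of examples.

Matchbox manifolds are abstract models for the exceptional minimal sets of foliations. A basic issue in their study is whether the abstract models actually occur in foliated manifolds.

\begin{prob}\cite[Problem~1.1]{ClarkHurder2011}\label{prob-embed}
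For given $r \geq 0$, determine the minimal matchbox manifolds which have a foliated embedding in a $C^r$-foliation of a compact manifold.
\end{prob}

Hurder and Lukina \cite{HL2019} divided the weak solenoids into \emph{stable} and \emph{wild} ones. They constructed uncountably many wild solenoids from actions of finite-index subgroups of $\SL_d(\mZ)$, and conjectured that no wild solenoid is a minimal set of a $C^2$-foliation. Hurder \cite{Hurder2017} had shown earlier that some minimal matchbox manifolds occur in no $C^1$-foliation.

This work concerns the case $r=0$, which asks whether such a space occurs in any foliation at all. Clark and Fokkink \cite{ClarkFokkink2004} obtained some embedding results in this case, and showed that codimension one is too small for solenoids. Clark and Hurder pointed out in \cite{ClarkHurder2011} that no obstruction was known when the codimension is unrestricted, and they proved the following.

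\begin{thm}\cite[Theorem~2.1]{ClarkHurder2011}\label{thm-CH}
For $q \geq 2n$, each solenoid with base $\mT^n$ is a minimal set of a $C^0$-foliation of $\mT^n \times \mD^q$.
\end{thm}

The proof deforms orthogonal representations of $\mZ^n$, and such deformations are not available for a group like $\SL_3(\mZ)$. The general difficulty lies in the relations of the group. A single homeomorphism of a Cantor set is easily extended to a sphere, but extensions of the generators of a group have no reason to satisfy its relations. Our main result is that they can be chosen to do so, under a hypothesis which involves only the group and not the action. Recall that a group has \emph{finite virtual cohomological dimension}, or \emph{finite vcd}, if some subgroup of finite index has a finite-dimensional classifying space.

\begin{thm}\label{thm-sphere}
Let $G$ be a countable group of finite vcd, acting by homeomorphisms on a compact metrizable space $X$ of finite dimension. Then there is an action of $G$ by homeomorphisms on a sphere $\mS^N$, and an equivariant embedding $X \to \mS^N$. The number $N$ depends only on $G$ and $\dim X$.
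\end{thm}

For finite groups this follows from Mostow's embedding theorem \cite{Mostow1957}, and for free groups from the extension theorem of Klee \cite{Klee1955}. The closest result for other groups that we know of is due to Farrell and Lafont \cite{FarrellLafont2005}, who realize the boundary action of a torsion-free hyperbolic or CAT(0) group inside an action on a ball. Theorem~\ref{thm-sphere} applies to all subshifts and all odometers of groups such as $\mZ^k$, $\SL_d(\mZ)$ and the mapping class groups of surfaces. The action on the sphere cannot in general be made $C^1$, or even Lipschitz, since the generators of the full $\mZ^2$-shift have infinite topological entropy.

The suspension construction then gives the following answer to Problem~\ref{prob-embed}. It is proved together with Theorem~\ref{thm-sphere} in Section~\ref{sec-spheres}.

\begin{thm}\label{thm-solenoid}
Let $\cS_{\cP}$ be a weak solenoid with base $M_0$, whose monodromy action factors through a group $G$ of finite vcd. Then $\cS_{\cP}$ has a foliated embedding as a minimal set of a $C^0$-foliation of a closed manifold, which is a sphere bundle over $M_0$. If $G$ is torsion-free, this manifold is a product $M_0 \times \mS^N$.
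\end{thm}

The hypothesis holds for every tower over $M_0$ if $M_0$ is aspherical or has dimension at most three. It also holds for the wild solenoids constructed in \cite{HL2019}, so wildness alone is not a topological obstruction to embedding. Nevertheless, topological obstructions do exist, as we show in Section~\ref{sec-obstructions}.

\begin{thm}\label{thm-nonembed}
For each $n \geq 4$, there is a wild solenoid of dimension $n$ which has no foliated embedding in a $C^0$-foliation of any manifold, compact or not, in any codimension.
\end{thm}

\begin{cor}\label{cor-dimension}
All weak solenoids of dimension $n$ have foliated embeddings in $C^0$-foliations of closed manifolds if and only if $n \leq 3$.
\end{cor}

Our method requires neither equicontinuity, nor a base manifold, nor totally disconnected transversals. Call a foliated space \emph{aspherical} if its leaves are aspherical and it has no vanishing cycles; see Definition~\ref{def-aspherical}. This is the case if all leaves are contractible, or if there is a leafwise metric of non-positive curvature. In Section~\ref{sec-aspherical} we prove:

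\begin{thm}\label{thm-aspherical}
Every compact, finite-dimensional, aspherical smooth foliated space has a foliated embedding in a $C^0$-foliation of a topological manifold.
\end{thm}

In this generality we do not claim that the ambient manifold is compact.

There is a parallel realization problem in ergodic theory. Lind and Thouvenot \cite{LindThouvenot1977} modeled every free ergodic transformation of finite entropy by an area-preserving homeomorphism of $\mT^2$, and Chandgotia and Meyerovitch \cite[Theorem~1.4]{CM2021} extended this to all free measure-preserving actions of $\mZ$. In Section~\ref{sec-volume} we obtain such a theorem for every group of finite vcd, amenable or not.

\begin{thm}\label{thm-volume}
Let $G$ be a countable group of finite vcd. There is an integer $N$ such that every essentially free measure-preserving action of $G$ on a non-atomic standard probability space is isomorphic to an action of $G$ on $\mS^N$ by homeomorphisms preserving the normalized round volume.
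\end{thm}

For example, the Bernoulli shifts of $\SL_3(\mZ)$ and its action on its profinite completion all have volume-preserving models on one sphere. Thus, in the $C^0$ setting of the Zimmer program, acting on a compact manifold places no restriction on the isomorphism class of a free measure-preserving action of a lattice in $\SL_d(\mR)$.

Finally, for linear groups the hypothesis of Theorem~\ref{thm-sphere} is necessary as well as sufficient.

\begin{thm}\label{thm-linear}
A finitely generated subgroup $G \subset {\bf GL}_d(\mC)$ has finite vcd if and only if every action of $G$ on a Cantor set embeds equivariantly in an action of $G$ on a manifold.
\end{thm}

The proof of Theorem~\ref{thm-sphere} has two steps. The group $G$ acts properly on a half-space $\mH$, and properness makes it easy to extend the diagonal action on $\mH \times X$ to an action on $\mH \times \mD^{m+1}$, where $X \subset \mS^m$. The main step is then to remove the factor $\mH$. As $e \in \mH$ tends to infinity, we shrink the ball $\{e\} \times \mD^{m+1}$ onto the cone over $X$. The shrinking can be made asymptotically invariant under $G$, so that the action extends to the cone at infinity, and the resulting compactification is again a ball. This step, carried out in Section~\ref{sec-compactification}, uses only the germ of the action along $\mH \times X$, and so it also applies to pseudogroups.

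\section{Foliated spaces and embeddings}\label{sec-concepts}

In this section we fix terminology and list the standard results that are used repeatedly. For background on foliated spaces, see \cite[Chapter~11]{CandelConlon2000}. Manifolds are Hausdorff and second countable, and groups are discrete and act by homeomorphisms.

\subsection{Foliated spaces}

A \emph{foliated space} of leaf dimension $n$ is a locally compact, separable metrizable space $\fM$ with an atlas of charts $U \to \mR^n \times Z$, whose changes of coordinates have the local form $(y,z) \mapsto (a(y,z), h(z))$. A function of $(y,z)$ is \emph{leafwise smooth} if all of its partial derivatives in $y$ exist and are continuous in $(y,z)$. The foliated space is \emph{smooth} if the maps $a$ are leafwise smooth. If the spaces $Z$ are open subsets of $\mR^q$, then we have a \emph{$C^0$-foliation} of codimension $q$ of a topological manifold. The foliations that we construct are smooth as foliated spaces.

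A \emph{foliated embedding} is a topological embedding which maps each leaf homeomorphically onto a leaf, for the leaf topologies. The image of a compact foliated space with all leaves dense is then a minimal set.

\begin{defn}\label{def-aspherical}
A foliated space is \emph{aspherical} if the universal covering of each leaf is contractible, and the monodromy groupoid, formed by the leafwise homotopy classes of leafwise paths with fixed endpoints, is Hausdorff.
\end{defn}

The Hausdorff condition expresses the absence of vanishing cycles. It is automatic if the leaves are simply connected, for then the groupoid injects continuously into $\fM \times \fM$. If $\fM$ is compact and has a leafwise metric of non-positive curvature, then the exponential map identifies the groupoid with the leafwise tangent bundle, and again $\fM$ is aspherical.

\subsection{Suspensions and wild solenoids}

If $B$ is a closed connected manifold and $\pi_1(B)$ acts on a compact metrizable space $X$, the \emph{suspension} is the foliated space $(\widetilde{B} \times X)/\pi_1(B)$. The fundamental group of the leaf through $x \in X$ is the stabilizer of $x$, and its holonomy is given by the germs of the action at $x$. An equivariant embedding induces a foliated embedding of suspensions.

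A weak solenoid is the suspension of its monodromy action, which is a minimal equicontinuous action on a Cantor set $X$. The closure of this action in $\Homeo(X)$ is its \emph{Ellis group}. The solenoid is \emph{stable} if there is a non-empty open set $U \subset X$ such that any element of the Ellis group which is the identity on a non-empty open subset of $U$ is the identity on $U$. Otherwise it is \emph{wild}. As the Ellis group acts transitively, this agrees with the definition in \cite[Section~3]{HL2019}.

\subsection{Results from topology}\label{subsec-facts}

We use the following facts of dimension theory \cite{HW1941}. A separable metrizable space of dimension $d$ embeds in $\mR^{2d+1}$. A countable union of closed subsets of dimension at most $d$ has dimension at most $d$. In an $N$-manifold, a closed subset of dimension at most $N-2$ is nowhere dense, and separates no connected open set.

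By a theorem of Stallings \cite{Stallings1962}, if $V$ is a contractible smooth manifold without boundary and $\dim V \geq 4$, then $V \times \mR$ is diffeomorphic to a Euclidean space.

Let $A$ be a subset of a metrizable space. A family of germs of maps, one at each point of $A$, is \emph{coherent} if near each point of $A$ they are the germs of a single map. A coherent family is represented by a single map defined on a neighborhood of $A$. The same holds for germs of sections of any sheaf of sets \cite[Th\'eor\`eme~II.3.3.1]{Godement1958}.

\section{Compactification by a cone}\label{sec-compactification}

This section contains the construction on which all of the embedding results are based. Fix integers $k,m \geq 1$ and a non-empty compact set $X \subset \mS^m$. Set
$$\mH = \mR^k \times [0,\infty) \ , \qquad P = \mH \times \mS^m \ , \qquad CX = \{sx \mid x \in X, \ 0 \leq s \leq 1\} \subset \mR^{m+1} \ .$$
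Functions on $\mH$ or on $\mS^m$ are also regarded as functions on $P$.

\begin{defn}\label{def-admissible}
Let $O \subset X$ be relatively open, and let $W \subset P$ be open. A continuous map $f \colon W \to P$ is \emph{admissible over $O$} if:
\begin{enumerate}[{\rm (1)}]
\item $W \cap (\mH \times X) = \mH \times O = f^{-1}(\mH \times X)$;
\item there is a continuous $h \colon O \to X$ with $f(\mH \times \{x\}) \subset \mH \times \{h(x)\}$ for all $x \in O$;
\item the restriction of $f$ to $\mH \times K$ is proper for each compact $K \subset O$.
\end{enumerate}
\end{defn}

For the rest of this section, $\fF$ is a countable family of admissible maps. The sets $O$ and $W$ and the map $h$ depend on $f \in \fF$.

\subsection{Slowly varying coordinates}

We first measure the distance to infinity in $\mH$, and the closeness to $X$ in $\mS^m$, on scales so coarse that each map in $\fF$ changes them by a bounded amount.

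\begin{lemma}\label{lem-slow}
There is a homeomorphism $(y,\ell) \colon \mH \to \mD^k \times [1,\infty)$, and a continuous function $\Delta \colon \mS^m \to [0,\infty]$ with $\Delta^{-1}(\infty) = X$, with the following property. Let $f \in \fF$, and let $p_{\nu} = (e_{\nu},u_{\nu})$ be a sequence in $P$ such that
$$\ell(e_{\nu}) \to \infty \ , \qquad u_{\nu} \to x \in O \ , \qquad \Delta(u_{\nu}) \geq \ell(e_{\nu}) + 2 \ .$$
Then $p_{\nu} \in W$ for large $\nu$. Writing $f(p_{\nu}) = (e'_{\nu},u'_{\nu})$, we have $u'_{\nu} \to h(x)$, and for large $\nu$,
\begin{equation}\label{eq-slow}
|\ell(e'_{\nu}) - \ell(e_{\nu})| \leq 3 \ , \qquad \Delta(u_{\nu}) - 2 \leq \Delta(u'_{\nu}) \leq \Delta(u_{\nu}) + 2 \ .
\end{equation}
\end{lemma}

\proof
Choose a sequence of pairs $(f_j,K_j)$, $j \geq 1$, with $f_j \in \fF$ admissible over $O_j$ and $K_j \subset O_j$ compact, so that for each $f \in \fF$ the interiors in $X$ of the sets $K_j$ with $f_j = f$ cover $O$.

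Take any homeomorphism $(y,\lambda) \colon \mH \to \mD^k \times [1,\infty)$. By condition (3), both $\lambda$ and $\lambda \circ f_j$ are proper on $\mH \times K_j$. So we can choose $1 = a_1 < a_2 < \cdots$ tending to infinity such that, for $j \leq i$ and $p \in \mH \times K_j$, if one of $\lambda(p)$, $\lambda(f_j(p))$ is at most $a_i$, then the other is less than $a_{i+1}$. Let $\ell$ be the composition of $\lambda$ with a homeomorphism of $[1,\infty)$ sending each $a_i$ to $i$. Taking $i = \lceil \ell(p) \rceil$ and $i = \lfloor \ell(p) \rfloor - 1$, we get
\begin{equation}\label{eq-ell}
|\ell(f_j(p)) - \ell(p)| \leq 2 \quad \text{for } p \in \mH \times K_j \text{ with } \ell(p) \geq j+1 \ .
\end{equation}

Let $\delta(u) = \dist(u,X)$. We choose $\e_1 > \e_2 > \cdots$ tending to zero by recursion. For $j \leq i$, introduce the compact set
$$Q_{j,i} = \{(e,u) \mid \ell(e) \leq i, \ \dist(u,K_j) \leq \e_i\} \ .$$
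We take $\e_i$ so small that $f_j$ is defined on $Q_{j,i}$ for all $j \leq i$, and the following hold.
\begin{enumerate}[(i)]
\item If $j \leq i$, $\ell(e) \leq i$, $x \in K_j$ and $\dist(u,x) \leq \e_i$, then the values of $\ell$ at $f_j(e,u)$ and $f_j(e,x)$ differ by at most $1$, and the $\mS^m$-coordinates of these points are within $1/i$ of each other.
\item If $j \leq i' < i$ and $p \in Q_{j,i'}$, and one of $\delta(p)$, $\delta(f_j(p))$ is at most $\e_i$, then the other is less than $\e_{i-1}$.
\end{enumerate}
Condition (i) can be met by uniform continuity. Condition (ii) can be met because, by (1), the continuous functions $\delta$ and $\delta \circ f_j$ have the same zeros on the previously chosen compact set $Q_{j,i'}$. Let $\Delta$ be a positive, continuous, strictly decreasing function of $\delta$ which equals $i$ where $\delta = \e_i$, and equals $\infty$ where $\delta = 0$.

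Given $f$ and $p_{\nu}$ as in the statement, choose $j$ so that $f_j = f$ and $x$ is interior to $K_j$. Let $x_{\nu} \in X$ be a point nearest to $u_{\nu}$, and let $i_{\nu} = \lceil \ell(e_{\nu}) \rceil$. Then $x_{\nu} \to x$, so for large $\nu$ we have $x_{\nu} \in K_j$ and $\ell(e_{\nu}) \geq j+1$. As $\Delta(u_{\nu}) \geq i_{\nu} + 1$, the point $p_{\nu}$ lies in $Q_{j,i_{\nu}} \subset W$. By (i) and \eqref{eq-ell}, we obtain $u'_{\nu} \to h(x)$ and the first estimate in \eqref{eq-slow}.

By (ii), for each integer $i > i_{\nu}$, if one of $\Delta(u_{\nu})$, $\Delta(u'_{\nu})$ is at least $i$, then the other exceeds $i-1$. If $\Delta(u_{\nu})$ is infinite, then so is $\Delta(u'_{\nu})$. Otherwise, the choices $i = \lfloor \Delta(u_{\nu}) \rfloor$ and $i = \lceil \Delta(u_{\nu}) \rceil + 1$ give the second estimate in \eqref{eq-slow}.
\endproof

\subsection{The ball $\Omega$}

Let $\chi(a) = \min\{1, \max\{0,a-1\}\}$ for $a \in [0,\infty]$. For $0 < t \leq 1$, define a positive continuous function on $\mS^m$ by
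$$r_t(u) = t + \chi(t \, \Delta(u)) \ .$$
The function $r_t(u)$ is jointly continuous and strictly increasing in $t$. As $t \to 0$, it converges pointwise to the characteristic function of $X$. The cutoff is spread over about $1/t$ of the scales $\e_i$, an averaging device familiar from the construction of quasi-central approximate units \cite{Arveson1977}.

Define compact subsets of $\mR^k \times \mR^{m+1}$ by $B_0 = \{0\} \times CX$ and
$$B_t = \{(v,su) \mid |v| \leq t, \ u \in \mS^m, \ 0 \leq s \leq r_t(u)\} \quad \text{for } 0 < t \leq 1 \ ,$$
and set
$$\Omega = \{(w,t) \mid 0 \leq t \leq 1, \ w \in B_t\} \subset \mR^N \ , \qquad N = k+m+2 \ .$$
We identify $CX$ with the slice $t = 0$ of $\Omega$, and write $o$ for its vertex.

\begin{lemma}\label{lem-ball}
The space $\Omega$ is homeomorphic to the closed $N$-ball, and $CX \subset \partial \Omega$.
\end{lemma}

\proof
For $t > 0$, radial rescaling shows that $B_t$ is homeomorphic to $\mD^k \times \mD^{m+1}$. The properties of $r_t$ give
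$$B_t = \bigcap_{t' > t} B_{t'} \quad (0 \leq t < 1) \ , \qquad \Int B_t = \bigcup_{t' < t} B_{t'} \quad (0 < t \leq 1) \ .$$
Hence $\tau(w) = \min\{t \mid w \in B_t\}$ is a continuous function on the ball $B_1$, and it equals $1$ exactly on $\partial B_1$. We have $\Omega = \{(w,t) \mid w \in B_1, \ \tau(w) \leq t \leq 1\}$. Rescaling the vertical segments gives a homeomorphism of this region with a round half-ball. The last claim holds since $\Omega$ lies in the half-space $t \geq 0$.
\endproof

For $(e,u) \in P$ put $t = 1/\ell(e)$ and $r(e,u) = r_t(u)$. The formula
\begin{equation}\label{eq-J}
J(e,su) = \big(t \, y(e), \ s \, r(e,u) \, u, \ t\big) \ , \qquad 0 \leq s \leq 1 \ ,
\end{equation}
defines a homeomorphism $J \colon \mH \times \mD^{m+1} \to \Omega - CX$. For $f \in \fF$, let
$$\widehat{W} = \{J(e,su) \mid (e,u) \in W, \ 0 < s \leq 1\} \ \cup \ \{sx \mid x \in O, \ 0 < s \leq 1\} \ ,$$
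and define $\widehat{f} \colon \widehat{W} \to \Omega$ by
\begin{equation}\label{eq-fhat}
\widehat{f}(J(e,su)) = J(e',su') \ \text{ where } (e',u') = f(e,u) \ , \qquad \widehat{f}(sx) = s \, h(x) \ .
\end{equation}

\begin{prop}\label{prop-extension}
For each $f \in \fF$, the set $\widehat{W}$ is open in $\Omega$, and $\widehat{f}$ is continuous.
\end{prop}

\proof
Both claims are clear away from $CX$. Let $\omega_{\nu} \to sx$ in $\Omega$, where $x \in O$ and $s > 0$. We must show that $\omega_{\nu} \in \widehat{W}$ for large $\nu$, and that $\widehat{f}(\omega_{\nu}) \to s \, h(x)$. This is clear for a sequence in $CX$, so assume that $\omega_{\nu} = J(e_{\nu},s_{\nu}u_{\nu})$. By \eqref{eq-J},
$$\ell(e_{\nu}) \to \infty \ , \qquad u_{\nu} \to x \ , \qquad s_{\nu} \, r(e_{\nu},u_{\nu}) \to s \ .$$
As $s_{\nu} \leq 1$, the definition of $r$ gives $\Delta(u_{\nu}) \geq (1 + s/2) \, \ell(e_{\nu}) \geq \ell(e_{\nu}) + 2$ for large $\nu$. So Lemma~\ref{lem-slow} applies. In particular, $\omega_{\nu} \in \widehat{W}$ for large $\nu$, $\ell(e'_{\nu}) \to \infty$, and $u'_{\nu} \to h(x)$.

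Compare the ratios $\Delta(u_{\nu})/\ell(e_{\nu})$ and $\Delta(u'_{\nu})/\ell(e'_{\nu})$ using \eqref{eq-slow}. If the first is at least $3$ and $\nu$ is large, then the second is at least $2$, and $\chi$ equals $1$ at both. If the first is at most $3$, then they differ by at most $11/\ell(e'_{\nu})$. Therefore $r(e'_{\nu},u'_{\nu}) - r(e_{\nu},u_{\nu}) \to 0$, and so $s_{\nu} \, r(e'_{\nu},u'_{\nu}) \to s$. By \eqref{eq-J}, $J(e'_{\nu},s_{\nu}u'_{\nu}) \to s \, h(x)$.
\endproof

\section{Actions on spheres and their suspensions}\label{sec-spheres}

In this section we prove Theorems~\ref{thm-sphere} and \ref{thm-solenoid}. Let $G$ be a countable group of finite vcd, and let $G_0 \subset G$ be a normal subgroup of finite index and finite cohomological dimension. If $G$ is torsion-free we take $G_0 = G$, as we may by a theorem of Serre \cite[Chapter~VIII]{Brown1982}. Let $G$ act on a non-empty compact metrizable space $X$ of dimension $d < \infty$.

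\subsection{Extension over a proper action}

The first lemma is well-known; compare \cite{BKK2002}.

\begin{lemma}\label{lem-proper}
The group $G$ acts smoothly and properly on some $\mR^k$, with $G_0$ acting freely. If $G = G_0$, we may assume that $\mR^k/G$ is parallelizable.
\end{lemma}

\proof
The group $G_0$ has a countable finite-dimensional classifying complex, which is homotopy equivalent to a locally finite, finite-dimensional simplicial complex. Embed the latter properly in a Euclidean space of dimension at least $4$, and let $V$ be an open regular neighborhood. Then $G_0$ acts freely and properly on $E = \widetilde{V} \times \mR$, with parallelizable quotient, and $E$ is a Euclidean space by the theorem of Stallings. The group $G$ acts on the space of $G_0$-equivariant maps $G \to E$, which is a product of $[G:G_0]$ copies of $E$. Evaluation at the identity is a $G_0$-equivariant map to $E$. So $G_0$ acts freely and properly on this product, and hence $G$ acts properly.
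\endproof

The next lemma uses Klee's method of shears \cite{Klee1955}, with a parameter in $\mR^k$.

\begin{lemma}\label{lem-klee}
There is an integer $m \geq d+1$ depending only on $G$ and $d$, an embedding $X \subset \mS^m$, and an action of $G$ on $\mR^k \times \mS^m$ such that:
\begin{enumerate}[{\rm (1)}]
\item the action restricts to the diagonal action on $\mR^k \times X$;
\item the action is conjugate, by a homeomorphism preserving the $\mR^k$-coordinate, to a product action $g(e,u) = (ge, \rho(g)u)$.
\end{enumerate}
Here $\rho$ is an orthogonal representation of $G/G_0$ on $\mR^{m+1}$, in which each non-trivial element has fixed subspace of codimension at least $2$.
\end{lemma}

\proof
The space $(\mR^k \times X)/G_0$ is separable and metrizable of dimension at most $k+d$, so it embeds in $\mR^a$ for $a = 2(k+d)+1$. This gives a $G_0$-invariant map $\kappa \colon \mR^k \times X \to \mR^a$. It is injective on each set $\{e\} \times X$, since $G_0$ acts freely on $\mR^k$. Let $G$ act on $V = (\mR^a)^{G/G_0}$ by permuting the factors. Then
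$$\iota \colon \mR^k \times X \to V \ , \qquad \iota(e,x) = \big(\kappa(g^{-1}e, g^{-1}x)\big)_{gG_0 \in G/G_0} \ ,$$
is $G$-equivariant, and $(e,x) \mapsto (e,\iota(e,x))$ is a closed embedding.

Embed $X$ in $\mR^b$, where $b = 2d+1$. By the Tietze theorem, there are continuous maps $I \colon \mR^k \times \mR^b \to V$ and $I' \colon \mR^k \times V \to \mR^b$ with $I(e,x) = \iota(e,x)$ and $I'(e,\iota(e,x)) = x$ for $x \in X$. Let $\Theta$ be the homeomorphism of $\mR^k \times V \times \mR^b$ obtained by applying in turn the shears
$$(e,v,w) \mapsto (e, \, v, \, w + I'(e,v)) \ , \qquad (e,v,w) \mapsto (e, \, v - I(e,w), \, w) \ .$$
It sends $(e,\iota(e,x),0)$ to $(e,0,x)$. Let $\mS^m$ be the one-point compactification of $V \times \mR^b$, with $G$ acting trivially on $\mR^b$; the action on $\mS^m$ is orthogonal under stereographic projection. Since $\Theta$ preserves the $\mR^k$-coordinate, it extends to a homeomorphism of $\mR^k \times \mS^m$. The conjugate of the product action by $\Theta$ has the required properties.
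\endproof

\subsection{Proof of Theorem~\ref{thm-sphere}}

Let $G$ act on $\mH = \mR^k \times [0,\infty)$ and on $P = \mH \times \mS^m$ by the actions above, trivially on the factor $[0,\infty)$. Each $g \in G$ defines a map which is admissible over $O = X$, with $W = P$. Construct the ball $\Omega$ for this countable family.

The action on $P$ covers the action on $\mH$, so coning the fibers gives an action on $\mH \times \mD^{m+1}$. Transfer it to $\Omega - CX$ by $J$, and let $G$ act on $CX$ by $g(sx) = s \, g(x)$. This is an action on $\Omega$ by bijections, which agree with the maps $\widehat{g}$ of \eqref{eq-fhat} where those are defined. By Proposition~\ref{prop-extension}, these bijections are continuous at each point of $CX - \{o\}$. Thus each $g$ is a homeomorphism of $\Omega - \{o\}$, and hence of its one-point compactification $\Omega$.

The double of $\Omega$ along its boundary is a sphere $\mS^N$ with an action of $G$, and it contains $X \subset CX$ equivariantly. This proves Theorem~\ref{thm-sphere}. \hfill $\Box$

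\medskip

We record three properties of this action for later use.

\begin{prop}\label{prop-properties}
The action of $G$ on $\mS^N$ satisfies:
\begin{enumerate}[{\rm (1)}]
\item The action on the interior of $\Omega$ is conjugate to the smooth product action on $\mR^k \times (0,\infty) \times \Int \mD^{m+1}$.
\item For each $g \neq 1$, we have $\dim \Fix(g) \leq N-2$.
\item For each $x \in X$ and non-empty open $O \subset \mS^N$, there is a path $\sigma$ from $x$ to a point of $O$ such that the family of paths $\{g \circ \sigma \mid g \in G\}$ is equicontinuous.
\end{enumerate}
\end{prop}

\proof
By Lemma~\ref{lem-klee}, the action on $\Omega - CX$ is conjugate to the product action on $\mH \times \mD^{m+1}$. This gives (1). It also shows that the fixed set of $g \ne 1$ in $\Omega - CX$ is empty if $g \in G_0$, and has codimension at least $2$ otherwise. As $\dim CX \leq d+1 \leq N-2$, we obtain (2).

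For (3), note that $O$ contains a point $J(e,su)$ in one of the two copies of $\Omega$, where $e = (e_0,\lambda_0) \in \mH$. Let $\sigma$ follow the segment from $x$ to $o$, then the path $J((e_0,\lambda),0)$ as $\lambda$ decreases from $\infty$ to $\lambda_0$, and then the segment from $J(e,0)$ to $J(e,su)$. Each $g$ maps the two segments affinely onto segments in $\mR^N$ of length at most $2$. By properness, each compact subset of $\mH$ meets only finitely many of the rays $\{ge_0\} \times [\lambda_0,\infty)$. So each neighborhood of $o$ contains all but finitely many translates of the middle path, and these translates also form an equicontinuous family.
\endproof

\subsection{Proof of Theorem~\ref{thm-solenoid}}

We prove a more general statement.

\begin{thm}\label{thm-suspension}
Let $B$ be a closed connected smooth manifold, and let $\pi_1(B)$ act on a finite-dimensional compact metrizable space $X$ through a countable group $G$ of finite vcd. Then the suspension has a foliated embedding in a $C^0$-foliation of the unit sphere bundle of a vector bundle over $B$. If $G$ is torsion-free, the bundle is trivial.
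\end{thm}

\proof
The suspension of $X$ embeds in the suspension $M$ of the action on $\mS^N$, which is a closed manifold with a $C^0$-foliation. It remains to identify the bundle $M \to B$. It is the double of the bundle with fiber $\Omega$. By the Alexander trick, a bundle of closed balls is isomorphic to the fiberwise cone on its boundary, so its double is isomorphic to the fiberwise one-point compactification of its interior.

By Proposition~\ref{prop-properties}(1), the interior is a smooth bundle with fiber $\mR^N$. It is therefore isomorphic to a vector bundle $\xi$, namely its vertical tangent bundle along any section. So $M$ is the unit sphere bundle of $\xi \oplus \mR$. If $G = G_0$, then $\xi$ is the sum of a trivial bundle and a pull-back of the tangent bundle of $\mR^k/G$, and this is trivial by Lemma~\ref{lem-proper}.
\endproof

The fundamental group of a closed manifold of dimension at most $3$ has finite vcd. This is clear in dimensions $1$ and $2$. For an orientable $3$-manifold, the prime decomposition expresses the group as a free product of finite groups, copies of $\mZ$, and groups of aspherical $3$-manifolds. The kernel of the map onto the direct product of the finite factors has cohomological dimension at most $3$, by the Kurosh subgroup theorem. Thus Corollary~\ref{cor-dimension} follows from Theorems~\ref{thm-solenoid} and \ref{thm-nonembed}.

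For $G = \mZ^k$ acting on $\mR^k$ by translations, and $d = 0$, the construction gives $N = 3k+4$. Sadun and Williams \cite{SadunWilliams2003} showed that a compact space of tilings of $\mR^k$ by translates of finitely many polyhedra, meeting face to face, is homeomorphic to the suspension of a $\mZ^k$-subshift. We obtain:

\begin{cor}
Every such tiling space has a foliated embedding in a $C^0$-foliation of $\mT^k \times \mS^{3k+4}$.
\end{cor}

\section{Aspherical foliated spaces}\label{sec-aspherical}

In this section we prove Theorem~\ref{thm-aspherical}. The group $G$ is replaced by the monodromy groupoid, and $\mR^k \times X$ is replaced by the family of universal coverings of the leaves.

Let $\fM$ be a compact, finite-dimensional, aspherical smooth foliated space of leaf dimension $n$. Choose finitely many charts $\vp_i = (y_i,p_i)$ onto spaces $\mR^n \times Z_i$, and compact sets $T_i \subset Z_i$, so that the open sets $U_i = p_i^{-1}(\Int T_i)$ cover $\fM$. Let $T$ be the disjoint union of the $T_i$, a finite-dimensional compact space, and let $T^{\circ}$ be the union of the sets $\Int T_i$. A point $x \in T_i$ determines the point $\tau(x) = \vp_i^{-1}(0,x)$ of $\fM$.

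Let $E$ be the space of pairs $(x,[c])$, where $x \in T$ and $[c]$ is the homotopy class of a leafwise path starting at $\tau(x)$. It is locally compact and second countable, and it is Hausdorff by hypothesis. The fibers of $E \to T$ are the universal coverings of the leaves, and the endpoint map $\pi \colon E \to \fM$ is locally injective.

Let $\cG$ be the \'etale groupoid over $T^{\circ}$ whose arrows from $x$ to $x'$ are the classes of leafwise paths from $\tau(x)$ to $\tau(x')$. It is covered by countably many \emph{bisections}, that is, open sets on which the source and range maps are injective. A bisection $S$ defines a holonomy homeomorphism $h_S \colon O \to O'$ between open subsets of $T^{\circ}$. By concatenation of paths it also defines a homeomorphism $E|O \to E|O'$, which covers $h_S$ and leaves $\pi$ invariant.

\subsection{The family of universal coverings}

Set $A = E \times \mR^5$ and $k = n+5$. By the theorem of Stallings, each fiber $A_x$ of $A \to T$ is homeomorphic to $\mR^k$. Since $A$ is Hausdorff and $A \to T$ is a submersion, each compact subset of a fiber has a neighborhood in $A$ which is a product over a neighborhood in $T$; see \cite[Section~6]{Siebenmann1972}. The next proof is a version with parameters of Brown's argument in \cite{Brown1961}.

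\begin{lemma}\label{lem-trivial}
The space $A$ is homeomorphic to $\mR^k \times T$ over $T$.
\end{lemma}

\proof
A \emph{tube} is an open embedding $\beta \colon \mR^k \times T \to A$ over $T$. The paths lying in plaques of the charts $\vp_i$ define one. For $a > 0$, let $\beta[a]$ and $\beta(a)$ denote the images of $\{|v| \leq a\} \times T$ and $\{|v| < a\} \times T$. We first show:

\smallskip
\noindent\emph{Given a tube $\beta$, numbers $0 < a < b$, and compact sets $C \subset A$ and $Y \subset T$, there is a homeomorphism $\Theta$ of $A$ over $T$ which is the identity on $\beta[a]$ and maps $C|Y$ into $\beta(b)$.}
\smallskip

By compactness, the inclusion then holds over a neighborhood of $Y$. We use induction on $\dim Y$, starting with $Y = \emptyset$. Fix $a < c < b$, and let $x \in Y$. By the generalized Schoenflies theorem \cite{Brown1960}, there is a homeomorphism $\mR^k \to A_x$ which agrees with $\beta(\cdot,x)$ on the ball of radius $c$. A radial isotopy in these coordinates, with compact support disjoint from $\beta[a]$, moves $C \cap A_x$ into $\beta(c)$. Using a product neighborhood, extend it to an isotopy over a compact neighborhood $T_x$ of $x$. If $T_x$ is small, the extension still has compact support disjoint from $\beta[a]$, and it moves $C|T_x$ into $\beta(c)$.

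Each $x \in Y$ has an open neighborhood $O_x \subset T_x$ with $\dim (Y \cap \partial O_x) < \dim Y$. Let $O_1, \ldots, O_l$ be finitely many of these which cover $Y$, and put $Y' = Y \cap \bigcup_i \partial O_i$. The open sets $O'_i = O_i - \bigcup_{j < i} \overline{O}_j$ are disjoint and cover $Y - Y'$. Let $C'$ be the union of $C$ and the supports of the $l$ isotopies. By induction, there is a homeomorphism $\Theta'$ over $T$ which is the identity on $\beta[c]$, and maps $C'|O'$ into $\beta(b)$ for some open $O' \supset Y'$.

Choose continuous functions $\lambda_i \colon T \to [0,1]$ with compact support in $O'_i$, equal to $1$ on the compact set $(Y - O') \cap O'_i$. Let $\Theta''$ be the time $\lambda_i(x)$ map of the $i$-th isotopy over each $x \in O'_i$, and the identity elsewhere. Then $\Theta''$ maps $C$ into $C'$, and maps $C|(Y - O')$ into $\beta(c)$. So $\Theta = \Theta' \circ \Theta''$ proves the claim.

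Now let $C_1 \subset C_2 \subset \cdots$ be compact sets with union $A$, and let $\beta_1$ be a tube. Given $\beta_j$, apply the claim with $a = j$, $b = j+1$, $C = C_j$ and $Y = T$, and set $\beta_{j+1} = \Theta^{-1} \circ \beta_j$. Then $\beta_{j+1} = \beta_j$ on $\{|v| \leq j\} \times T$, and $C_j \subset \beta_{j+1}(j+1)$. The limit of the $\beta_j$ is a surjective tube.
\endproof

\subsection{Extension of the holonomy}

Embed $T$ in $\mR^b$, and identify $A$ with the closed subset $\mR^k \times T$ of $\mR^{k+b}$. Embed $\fM \times \mR^5$ in $\mR^a$. Then $\iota = \pi \times {\rm id} \colon A \to \mR^a$ is locally injective, and is invariant under the action of $\cG$ on $A|T^{\circ}$. We also identify $A$ with $A \times \{0\} \subset \mR^{k+b} \times \mR^a$.

\begin{lemma}\label{lem-germs}
There is a coherent family $\{\Psi_{\alpha} \mid \alpha \in A\}$ of germs of homeomorphisms of $\mR^{k+b} \times \mR^a$, such that $\Psi_{\alpha}(\alpha') = (0,\iota(\alpha'))$ for all $\alpha' \in A$ near $\alpha$.
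\end{lemma}

\proof
Extend $\iota$ to a continuous map $I \colon \mR^{k+b} \to \mR^a$. Choose a locally finite covering of $A$ by relatively compact open subsets $A_{\nu}$ of $A$, with $\iota$ injective on each $\overline{A}_{\nu}$, and a subordinate partition of unity $\theta_{\nu}$. The compact sets $\iota(\supp \theta_{\nu})$ and $\iota(\overline{A}_{\nu} - A_{\nu})$ are disjoint. So there is a continuous map $L_{\nu} \colon \mR^a \to \mR^{k+b}$ which vanishes near the second of these sets, and satisfies $L_{\nu}(\iota(\alpha)) = \theta_{\nu}(\alpha) \, \alpha$ for $\alpha \in \overline{A}_{\nu}$.

Let $L_{\alpha}$ be the sum of those $L_{\nu}$ for which $\alpha \in A_{\nu}$, so that $L_{\alpha}(\iota(\alpha)) = \alpha$. For $\alpha'$ near $\alpha$, the sums $L_{\alpha'}$ and $L_{\alpha}$ differ only by terms with $\alpha \in \overline{A}_{\nu} - A_{\nu}$, and so they agree on a fixed neighborhood of $\iota(\alpha)$. Let $\Psi_{\alpha}$ be the germ at $\alpha$ of
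$$(v,w) \mapsto \big(v - L_{\alpha}(w + I(v)), \ w + I(v)\big) \ .$$
This map is a composition of two shears, and the germs have the required properties.
\endproof

\begin{prop}\label{prop-holonomy}
There is an embedding $T \subset \mS^q$ for some $q$, and a homomorphism $\gamma \mapsto \widehat{\gamma}$ from $\cG$ to the groupoid of germs of homeomorphisms of $\mS^q$, such that $\widehat{\gamma}$ extends the holonomy germ of $\gamma$, and the germs $\widehat{\gamma}$ are coherent along each bisection.
\end{prop}

\proof
Let $\mS^m$ be the one-point compactification of $\mR^b \times \mR^a$, and use the notation of Section~\ref{sec-compactification} with $X = T$. Let $S$ be a bisection with source $O$. Since $\iota(S\alpha) = \iota(\alpha)$, the germs
$$\Psi_{S\alpha}^{-1} \circ \Psi_{\alpha} \ , \qquad \alpha \in A|O \ ,$$
are defined. They are coherent and extend the action of $S$, and each carries the germ of $A$ at $\alpha$ onto the germ of $A$ at $S\alpha$. Represent them by a map on a small open neighborhood of $A|O$, and take the product with the identity of $[0,\infty)$. We obtain a map $f_S$ which satisfies (1) and (2) of Definition~\ref{def-admissible}. It satisfies (3) because $S$ maps $A|K$ homeomorphically onto the closed set $A|h_S(K)$.

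Fix a countable family of bisections covering $\cG$ and including the unit space, for which we take $f_S$ to be an inclusion. For $S,S',S''$ in this family, let $O \subset T^{\circ}$ be the open set over which $S'S$ and $S''$ are defined and equal. The maps $f_{S'} \circ f_S$ and $f_{S''}$ have the same germ at each point of $\mH \times O$. So they agree on an open set $W$ with $W \cap (\mH \times T) = \mH \times O$, and the inclusion $W \to P$ is admissible over $O$.

Let $\fF$ consist of the maps $f_S$ and all of these inclusions, and construct $\Omega$ for $\fF$. By \eqref{eq-fhat}, $\widehat{f}_{S'} \circ \widehat{f}_S = \widehat{f}_{S''}$ on $\widehat{W}$, and by Proposition~\ref{prop-extension} this set is an open neighborhood of $O$ in $\Omega$. For $\gamma \in S$, let $\widehat{\gamma}$ be the germ of $\widehat{f}_S$ at the source of $\gamma$. The relations show that $\widehat{\gamma}$ is independent of $S$, and that $\gamma \mapsto \widehat{\gamma}$ preserves products and units. So the $\widehat{\gamma}$ are germs of homeomorphisms of $\Omega$. They preserve $\partial \Omega$, and hence define germs of homeomorphisms of the double of $\Omega$, which is a sphere.
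\endproof

\subsection{Proof of Theorem~\ref{thm-aspherical}}

Proposition~\ref{prop-holonomy} gives a Haefliger structure on $\fM$, and we thicken $\fM$ by a variant of the graph construction of \cite{Haefliger1971}. Regard $\vp_i(U_i) = \mR^n \times \Int T_i$ as a locally closed subset of $\mR^n \times \mS^q$. For $z \in U_i \cap U_j$, the path through $z$ in the two plaques containing $z$ defines an arrow $\gamma_{ij}(z)$ from $p_j(z)$ to $p_i(z)$. The germs $g_{ij}(z) = \widehat{\gamma_{ij}(z)}$ are coherent in $z$ and form a cocycle.

We first extend the changes of coordinates. That is, we construct a coherent cocycle of germs $G_{ij}(z)$ of homeomorphisms of $\mR^n \times \mS^q$ at the points $\vp_j(z)$, which extend $\vp_i \circ \vp_j^{-1}$ and have the form
$$(y,v) \mapsto \big(a(y,v), \ g_{ij}(z)(v)\big) \ , \qquad a \text{ leafwise smooth} \ .$$
Suppose this has been done for $i,j < l$. Define a sheaf of rings $\cA$ on $U = U_1 \cup \cdots \cup U_{l-1}$. Over $U_j$ it is the sheaf of germs, at points of $\vp_j(U_j)$, of leafwise smooth functions on $\mR^n \times \mS^q$, and these sheaves are glued by the $G_{ij}$. Bump functions on $\mR^n \times \mS^q$ give sections of $\cA$ with arbitrarily small supports, and a section with positive values on $\fM$ is invertible. So $\cA$ has partitions of unity over every open subset of $U$.

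A leafwise smooth function on an open subset of $U$ is locally the restriction of a section of $\cA$. Indeed, after multiplication by a bump function, it is a continuous map from a closed subset of $\mS^q$ to the locally convex space $C^{\infty}(\mR^n)$, and Dugundji's extension theorem \cite{Dugundji1951} applies. Using a partition of unity, we conclude that $y_l$ is the restriction of a section $\widehat{y}_l$ of $\cA^n$ over $U_l \cap U$. For $j < l$ and $z \in U_l \cap U_j$, express $\widehat{y}_l$ in the $j$-th chart and set
$$G_{lj}(z)(y,v) = \big(\widehat{y}_l(y,v), \ g_{lj}(z)(v)\big) \ .$$
The $y$-derivative of $\widehat{y}_l$ at $\vp_j(z)$ is invertible, as it is that of a change of coordinates of $\fM$. By the inverse function theorem with parameters, $G_{lj}(z)$ has an inverse $G_{jl}(z)$ of the same form. The relations $G_{li} \circ G_{ij} = G_{lj}$ hold because $\widehat{y}_l$ is a section of $\cA^n$. Setting $G_{ll} = {\rm id}$ completes the induction.

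The sheaf $\cA$ is now defined on all of $\fM$, and it remains to realize these germs on a Hausdorff manifold. The inclusion $\mR^n \times \mS^q \subset \mR^{n+q+1}$ in the $i$-th chart defines a section $c_i$ of $\cA^{n+q+1}$ over $U_i$. Choose a partition of unity $\theta_i$ in $\cA$ subordinate to the covering $\{U_i\}$. Then $\Lambda = (\theta_i, \theta_i c_i)_i$ is a global section of $\cA^K$, for some $K$.

Where $\theta_i \neq 0$, the coordinates $c_i$ can be recovered from $\Lambda$. Hence the values of $\Lambda$ embed $\fM$ in $\mR^K$, and at each $z \in \fM$ the section $\Lambda$ is the germ of a topological embedding of $\mR^n \times \mS^q$ in $\mR^K$. Its image is the germ $M_z$ of a subset of $\mR^K$, with the germ of a smooth foliated space structure. Both are independent of the chart and coherent in $z$.

Apply the gluing result of Section~\ref{subsec-facts} to the sheaf of subsets of $\mR^K$. We obtain a subset $M \supset \fM$ whose germ at each $z \in \fM$ is $M_z$. After passing to an open neighborhood of $\fM$ in $M$, we may assume that $M$ is a manifold. A second application, to the sheaf of foliations on $M$, gives a foliation of a smaller neighborhood with the prescribed germs.

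Each leaf of $\fM$ is an open submanifold of a leaf of this foliation. As $\fM$ is compact, its intersection with any leaf is both open and closed in that leaf. So a leaf which meets $\fM$ is contained in $\fM$, and by connectedness it is a single leaf of $\fM$. This proves Theorem~\ref{thm-aspherical}. \hfill $\Box$

\section{Volume-preserving models}\label{sec-volume}

In this section we prove Theorem~\ref{thm-volume}. Every measure-preserving action of $G$ on a standard probability space is isomorphic to the shift on the Cantor set $X = (\{0,1\}^{\mathbb N})^G$ with some invariant measure $\mu$. Embed $X$ in the action on $\mS^N$ constructed in Section~\ref{sec-spheres}, where $N \geq 3$ depends only on $G$. Assume that $\mu$ is non-atomic and that the action is essentially free.

As in \cite{LindThouvenot1977}, it suffices to find a model in which the measure has full support. This is because of the Oxtoby--Ulam theorem \cite{OxtobyUlam1941,AlpernPrasad2000}, by which any non-atomic Borel probability measure on $\mS^N$ with full support is carried to the normalized round volume by a homeomorphism. We spread out $\mu$ by successive conjugations, in the manner of Anosov and Katok \cite{AnosovKatok1970}, using homeomorphisms which almost commute with the action.

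\subsection{Almost commuting homeomorphisms}

\begin{lemma}\label{lem-disjoint}
Let $x \in \mS^N$ have trivial stabilizer, and let $F \subset G$ be finite. Every path starting at $x$ is a uniform limit of paths starting at $x$, whose images $L$ satisfy $\mu(L) = 0$ and have pairwise disjoint translates $gL$, $g \in F$.
\end{lemma}

\proof
Let $F' = F^{-1}F - \{1\}$. By Proposition~\ref{prop-properties}(2), the union of the sets $\Fix(g)$, $g \in F'$, is nowhere dense and separates no connected open set. So after an approximation we may assume that the path avoids it. Subdivide the path into pieces contained in small open balls $B_1, \ldots, B_l$, with $gB_i \cap B_i = \emptyset$ for $g \in F'$, and set $B_{l+1} = B_l$.

We replace the pieces one at a time. Suppose that the first $i-1$ have been replaced by a piecewise geodesic path ending in $B_i$, whose image $L$ is $\mu$-null and disjoint from $F'L$. For $i = 1$ we take $L = \{x\}$. The compact set $F'L$ has dimension at most $1 \leq N-2$, so $B_i - F'L$ is connected and meets $B_{i+1}$. Continue the path inside $B_i - F'L$ to a point of $B_{i+1}$, by a piecewise geodesic path. This can be chosen $\mu$-null, because $\mu$ has no atoms and any two nearby points are joined by uncountably many short broken geodesics which meet only at their endpoints. Since $F'$ is symmetric and $gB_i \cap B_i = \emptyset$, the enlarged image is again disjoint from its $F'$-translates.
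\endproof

\begin{prop}\label{prop-push}
Let $O \subset \mS^N$ be non-empty and open, let $F \subset G$ be finite, and let $\e > 0$. There is a homeomorphism $\phi$ of $\mS^N$ with $\mu(\phi^{-1}(O)) > 0$ and $\mu(\supp \phi) < \e$, such that $\phi f \phi^{-1}$ is uniformly within $\e$ of $f$ for each $f \in F$.
\end{prop}

\proof
We may assume that $F$ is symmetric and contains $1$. Choose $\eta > 0$ so that each $f \in F$ maps $\eta$-close points to $\e$-close points. Choose $x \in \supp \mu$ with trivial stabilizer, and a path $\sigma \colon [0,1] \to \mS^N$ from $x$ to $O$ as in Proposition~\ref{prop-properties}(3). By equicontinuity, there is an $l$ such that the sets $\sigma_i = \sigma([(i-1)/l, i/l])$ satisfy $\diam g\sigma_i < \eta$ for all $g \in G$ and $1 \leq i \leq l$.

Apply Lemma~\ref{lem-disjoint} to the finite set $F^l$. We may then assume that the image of $\sigma$ is $\mu$-null with disjoint $F^l$-translates, while still $\sigma(1) \in O$ and $\diam g\sigma_i < \eta$ for $g \in F^l$. Choose connected open sets $V_i \supset \sigma_i$, with union $V$, so thin that the sets $gV$, $g \in F^l$, are disjoint and have total measure less than $\e$, and $\diam gV_i < \eta$ for $g \in F^l$.

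Let $\theta_i$ be a homeomorphism with compact support in $V_i$ which sends $\sigma((i-1)/l)$ to $\sigma(i/l)$. Set $\psi_0 = {\rm id}$ and $\psi_j = \theta_j \circ \cdots \circ \theta_1$. Put $j(g) = \max\{0, l - |g|\}$, where $|g|$ is the word length with respect to $F$, taken to be infinite outside the subgroup generated by $F$. Define
$$\phi = \prod_{g \in F^l} g \, \psi_{j(g)} \, g^{-1} \ ,$$
a product of homeomorphisms with disjoint supports. Then $\mu(\supp \phi) < \e$. Also $\phi(x) = \psi_l(x) \in O$, so that $\mu(\phi^{-1}(O)) > 0$.

Let $f \in F$. Since $j$ vanishes outside $F^{l-1}$, we have
$$f^{-1} \phi f \phi^{-1} = \prod_{g \in F^l} g \, \psi_{j(fg)} \, \psi_{j(g)}^{-1} \, g^{-1} \ .$$
As $|j(fg) - j(g)| \leq 1$, each factor is either the identity or of the form $g \theta_i^{\pm 1} g^{-1}$, which is supported in $gV_i$. So $f^{-1} \phi f \phi^{-1}$ moves each point by less than $\eta$, and $\phi f \phi^{-1}$ is within $\e$ of $f$.
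\endproof

\subsection{Proof of Theorem~\ref{thm-volume}}

Let $O_1, O_2, \ldots$ be a basis of non-empty open sets for $\mS^N$, and let $F_1 \subset F_2 \subset \cdots$ be finite sets with union $G$. We choose homeomorphisms $\phi_i$ recursively, and set $H_0 = {\rm id}$, $H_i = H_{i-1} \circ \phi_i$ and $\Phi_i(g) = H_i \, g \, H_i^{-1}$. Apply Proposition~\ref{prop-push} to $H_{i-1}^{-1}(O_i)$ and $F_i$. Since $H_{i-1}$ is uniformly continuous, we can arrange that:
\begin{enumerate}[(1)]
\item $m_i = \mu(H_i^{-1}(O_i)) > 0$;
\item $\mu(\supp \phi_i) < 2^{-i} \min\{1, m_1, \ldots, m_{i-1}\}$;
\item $\Phi_i(g)$ is uniformly within $2^{-i}$ of $\Phi_{i-1}(g)$ for all $g \in F_i$.
\end{enumerate}
By (3), each sequence $\Phi_i(g)$ converges uniformly to a continuous map $\Phi(g)$. The group law passes to the limit, so $\Phi$ is an action by homeomorphisms.

By (2) and the Borel--Cantelli lemma, there is an invariant Borel set $X_0 \subset X$ of full measure, each of whose points lies in only finitely many of the sets $\supp \phi_i$. For $x \in X_0$ the sequence $H_i(x)$ is eventually constant; let $H(x)$ be its limit. The map $H$ is Borel, and it is injective since each $H_i$ is. The identity $H_i(gx) = \Phi_i(g)(H_i(x))$ gives $H(gx) = \Phi(g)(H(x))$. So $H$ is an isomorphism of the given action with the action $\Phi$ on $(\mS^N, H_*\mu)$.

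The measure $H_*\mu$ is non-atomic, and it has full support, since
$$H_*\mu(O_i) \geq m_i - \sum_{j > i} \mu(\supp \phi_j) \geq m_i/2 > 0 \ .$$
Conjugating by the homeomorphism given by the Oxtoby--Ulam theorem completes the proof. \hfill $\Box$

\section{Obstructions to embedding}\label{sec-obstructions}

In this section we prove Theorems~\ref{thm-nonembed} and \ref{thm-linear}. The obstructions come from two ways in which a group can have infinite vcd: it may contain $(\mZ/2)^k$ for all $k$, or $\mZ^k$ for all $k$.

\subsection{A wild solenoid which lies in no foliation}

We need a classical consequence of Smith theory.

\begin{lemma}\label{lem-smith}
If $A \cong (\mZ/2)^k$ is a group of germs of homeomorphisms of $(\mR^q,0)$, then $k \leq q$.
\end{lemma}

\proof
Choose representatives of the germs, and intersect the images of a small neighborhood of $0$. This gives an open neighborhood of $0$ on which $A$ acts. The fixed set of each subgroup $B \subset A$ is a mod $2$ cohomology manifold; let $n(B)$ be its dimension at $0$. Borel's formula \cite[Chapter~XIII]{Borel1960} states that
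$$q - n(A) = \sum_{[A:B] = 2} \big(n(B) - n(A)\big) \ .$$
The terms are non-negative, so at most $q$ of them are non-zero. If $k > q$, the corresponding subgroups $B$ contain a common subgroup $C$ of order two. The same formula for the action of $A/C$ on $\Fix(C)$ then gives $n(C) - n(A) = q - n(A)$. So $\Fix(C)$ has dimension $q$ at $0$, and is a neighborhood of $0$. This is impossible, since $C$ is a non-trivial group of germs.
\endproof

The example for Theorem~\ref{thm-nonembed} is modeled on the product construction in \cite[Section~8]{HL2019}, with $\mZ$ replaced by the polynomial ring $R = \mF_2[t]$. The group $G = \SL_4(R)$ is finitely presented \cite{RehmannSoule1976}, so for each $n \geq 4$ it is the fundamental group of a closed smooth $n$-manifold $M_0$. Let $f_1, f_2, \ldots$ be distinct irreducible polynomials in $R$, and set
$$K_i = R/(f_i) \ , \qquad Y_i = K_i^4 - \{0\} \ , \qquad X = \prod_{i \geq 1} Y_i \ .$$
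Each group $\SL_4(K_i)$ is generated by elementary matrices. By the Chinese remainder theorem, $G$ therefore maps onto $\prod_{i \leq l} \SL_4(K_i)$ for each $l$. So $G$ acts transitively on the finite sets $\prod_{i \leq l} Y_i$, and these define a tower of connected coverings of $M_0$. Its inverse limit $\cS$ is a weak solenoid with fiber $X$ and Ellis group $\prod_i \SL_4(K_i)$.

For $a \in R$, let $u(a) \in G$ be the elementary matrix which sends the basis vector $e_2$ to $e_2 + a e_1$ and fixes the other basis vectors.

\begin{lemma}
The solenoid $\cS$ is wild.
\end{lemma}

\proof
A non-empty open set $U \subset X$ contains a cylinder $U'$ defined by fixing the first $l$ coordinates. Consider the element of the Ellis group which equals $u(1)$ in the factor $l+1$, and is trivial in the other factors. It is the identity on the open subset of $U'$ where the coordinate $l+1$ equals $e_1$, but it is not the identity on $U'$.
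\endproof

\proof[Proof of Theorem~\ref{thm-nonembed}]
The group $A = \{u(a) \mid a \in R\}$ is an infinite elementary abelian $2$-group. It fixes $x = (e_1,e_1,\ldots) \in X$, so it is a subgroup of the fundamental group of the leaf $L_x$. For $a \neq 0$, the element $u(a)$ acts non-trivially on $Y_i$ whenever $f_i$ does not divide $a$, and so its germ at $x$ is non-trivial.

Suppose that $\cS$ has a foliated embedding in a $C^0$-foliation of codimension $q$. Choose a foliation chart about $x$ whose intersection with $\cS$ lies in a chart of $\cS$. A plaque which meets $\cS$ is contained in $\cS$, and as it is connected, it lies in a single plaque of $\cS$. So the transverse coordinate maps a neighborhood of $x$ in $X$ injectively into $\mR^q$, and this map intertwines the holonomy of $L_x$ in $\cS$ with its holonomy in the ambient foliation. The ambient holonomy homomorphism of $\pi_1(L_x)$ is therefore injective on $A$, contrary to Lemma~\ref{lem-smith}.
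\endproof

\subsection{Free abelian groups of large rank}

We have seen that every Cantor action of $\mZ^k$ embeds in an action on $\mS^{3k+4}$. The linear growth of the dimension cannot be avoided.

\begin{prop}\label{prop-shift}
If the full shift $X = \{\pm 1\}^{\mZ^k}$ embeds equivariantly in an action of $\mZ^k$ on an $N$-manifold $M$, then $k \leq 4N+2$.
\end{prop}

\proof
Suppose that $k \geq 4N+3$, and let $j = 2N+1$. Choose a continuous map $b \colon \mS^j \to \mR^k$ with $b(-v) = b(v)$ which induces an embedding of the real projective $j$-space. The shift is given by $(zx)(z') = x(z'-z)$. Let $\widehat{M} = (\mR^k \times M)/\mZ^k$ be the quotient by the diagonal action, with a fixed metric, and let $\widehat{X} \subset \widehat{M}$ be the compact subset defined by $X$. A point $[e,x] \in \widehat{X}$ is determined, up to a small error, by $e$ and the values of $x$ on a large ball about $e$.

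Let $R > 0$. For each $z \in \mZ^k$ choose $w_z \in \mS^j$ minimizing $|R \, b(w_z) - z|$. For $v \in \mS^j$, define $x_v \in X$ by letting $x_v(z)$ be the sign of $\langle v, w_z \rangle$, or the sign of the first non-zero coordinate of $v$ if this product vanishes. Then $x_{-v} = -x_v$. Set $F_R(v) = [R \, b(v), x_v] \in \widehat{X}$.

Fix $L > 0$. If $|z - R \, b(v)| \leq L$, then $|b(w_z) - b(v)| \leq 2L/R$. For large $R$ this implies $|\langle v, w_z \rangle| > 1/2$, so that $x_{v'}(z) = x_v(z)$ whenever $|v' - v| < 1/2$. Thus the oscillation of $F_R$ at $v$ tends to zero as $R \to \infty$, uniformly in $v$. The manifold $\widehat{M}$ is a neighborhood retract in a Euclidean space. Averaging with a fine partition of unity and retracting, we obtain for large $R$ continuous maps $F'_R \colon \mS^j \to \widehat{M}$, whose uniform distance from $F_R$ tends to zero.

The projection of $F'_R(v)$ to $\mT^k$ is close to that of $R \, b(v)$. So we can write $F'_R(v) = [e(v), m(v)]$, where $e \colon \mS^j \to \mR^k$ and $m \colon \mS^j \to M$ are continuous, and $e(v) - R \, b(v)$ tends uniformly to zero. Small translations of the $\mR^k$-coordinate move points near $\widehat{X}$ by uniformly small amounts. So the distance between $[R \, b(v), m(v)]$ and $[R \, b(v), x_v]$ also tends uniformly to zero.

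By compactness, the distance between $[e,x]$ and $[e,-x]$ has a positive lower bound on $\widehat{X}$. Since $b(-v) = b(v)$ and $x_{-v} = -x_v$, we conclude that for large $R$ we have $m(v) \neq m(-v)$ for all $v \in \mS^j$. But $M$ embeds in $\mR^j$, so this contradicts the Borsuk--Ulam theorem.
\endproof

\proof[Proof of Theorem~\ref{thm-linear}]
One implication is Theorem~\ref{thm-sphere}. For the other, suppose that $G$ has infinite vcd. Alperin and Shalen \cite{AlperinShalen1982} showed that a finitely generated subgroup of ${\bf GL}_d(\mC)$ has finite vcd if and only if the Hirsch ranks of its finitely generated unipotent subgroups are bounded. So $G$ has finitely generated torsion-free nilpotent subgroups of arbitrarily large Hirsch rank.

In such a subgroup, a maximal abelian normal subgroup $\mZ^k$ is its own centralizer. The quotient is therefore a unipotent subgroup of ${\bf GL}_k(\mZ)$, and the Hirsch rank is at most $k(k+1)/2$. It follows that $G$ contains $\mZ^k$ for every $k$. The Cantor set $\{\pm 1\}^G$ then contains the full $\mZ^k$-shift as a $\mZ^k$-invariant subset for every $k$. By Proposition~\ref{prop-shift}, it has no equivariant embedding in a manifold.
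\endproof

We close with two parts of Problem~\ref{prob-embed} for $r = 0$ which are not settled here. The manifold produced in Section~\ref{sec-aspherical} is only a neighborhood of $\fM$.

\begin{quest}
Can the ambient manifold in Theorem~\ref{thm-aspherical} always be chosen closed?
\end{quest}

The obstruction used for Theorem~\ref{thm-nonembed} comes from the holonomy of a leaf, so it vanishes for a solenoid defined by a tower of regular coverings.

\begin{quest}
Does every regular solenoid, with no hypothesis on the fundamental group of its base, have a foliated embedding in a $C^0$-foliation?
\end{quest}

\end{document}
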